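\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Undistorted solutions to von Neumann's problem]{Undistorted solutions to von Neumann's problem for discrete and locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the free groups appearing in the measurable and geometric solutions to von Neumann's problem can be chosen undistorted. The Bernoulli shift of any finitely generated non-amenable group contains a free action of $\FF_r$ with spectral gap whose orbits are almost isometric copies of a rescaled Cayley tree. This strengthens theorems of Gaboriau--Lyons and Kun, and provides the measurable solution with a Lipschitz condition and spectral gap proposed by Benjamini, Fraczyk and Kun. We also partition every non-amenable graph of bounded degree into uniformly bi-Lipschitz regular trees, unifying theorems of Whyte and Benjamini--Schramm. Finally, we characterize non-amenability of a locally compact, second countable group by the existence of a bounded, proper cocycle from a probability measure preserving action of $\FF_2$.
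\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's problem asks whether every non-amenable group contains the free group $\FF_2$. Olshanskii \cite{Ol} showed that it need not, but the answer becomes positive when subgroups are replaced by their geometric or measurable counterparts. Whyte \cite{Why} proved that $\FF_2$ acts freely, by bijections of bounded displacement, on every non-amenable graph of bounded degree. Gaboriau and Lyons \cite{GL} proved that the orbits of the Bernoulli shift $\Gamma\curvearrowright[0,1]^\Gamma$ of a non-amenable group contain the orbits of a free, ergodic action of $\FF_2$. Kun \cite{Kun} later used the Lov\'asz local lemma to construct a free action whose generators move points a bounded distance.

These theorems leave two matters open. The first is distortion. They give no lower bound, growing with the length of a word, on the distance by which that word moves a point. Benjamini and Schramm \cite{BS} did find a bi-Lipschitz embedded binary tree in every non-amenable graph of bounded degree, but this is a single tree, with no invariance. The second is expansion. Benjamini, Fraczyk and Kun \cite[Section 5]{BFK} name, as a direction for further work, a measurable solution to von Neumann's problem having both the Lipschitz property and a spectral gap. Our first theorem settles both matters, and does so with distortion arbitrarily close to $1$. Given a word length on $\Gamma$, we metrize the orbits of a free $\Gamma$-action by $d(x,\gamma.x):=|\gamma|$.

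\begin{theoremletter}\label{thm:A}
Let $\Gamma$ be a finitely generated non-amenable group with a word length, let $r\geq2$ and let $0<\varepsilon<1$. There exist $k>0$ and a probability measure preserving action of $\FF_r$ on the Bernoulli space $X=[0,1]^\Gamma$, with orbits contained in the $\Gamma$-orbits, such that the following hold.
\begin{itemize}
\item[(i)] For almost every $x\in X$ and all $w\in\FF_r$,
\[
(1-\varepsilon)\,k\,|w|\;\leq\; d(x,w.x)\;\leq\; k\,|w|.
\]
In particular, the action is essentially free.
\item[(ii)] The action has spectral gap. In particular, it is ergodic.
\end{itemize}
\end{theoremletter}

In probabilistic language, (i) yields a factor of iid partition of $\Gamma$ into almost isometrically embedded $2r$-regular trees. As in the work of Whyte and Kun, the edges of these trees are pairs of points at bounded distance, rather than edges of the original Cayley graph.

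Homogeneity is needed in our proof only to bring the distortion close to $1$. For arbitrary graphs we obtain the following common strengthening of Whyte's theorem and the embedding theorem of Benjamini and Schramm. Seward \cite{Sew} improved Whyte's theorem in another direction, by making the action on a Cayley graph transitive. This cannot be combined with the conclusion below unless the graph is quasi-isometric to a tree.

\begin{theoremletter}\label{thm:B}
Let $\Lambda$ be an infinite connected graph of bounded degree with positive Cheeger constant, and let $r\geq2$. There exist $k>0$ and an action of $\FF_r$ on the vertices of $\Lambda$ such that
\[
|w|\leq d(x,w.x)\leq k\,|w|\qquad\text{for all }x\in\Lambda\text{ and }w\in\FF_r.
\]
\end{theoremletter}

The theorem of Gaboriau and Lyons was extended to locally compact groups by Gheysens and Monod \cite{GM}; see also Berendschot and Vaes \cite{BV}. The resulting measure equivalence embeddings of $\FF_2$ carry no metric requirements. Working on a cross section, we show that they can be made uniform.

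\begin{theoremletter}\label{thm:C}
For a locally compact, second countable group $G$ and $r\geq2$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is non-amenable.
\item[(ii)] There are a probability measure preserving action $\FF_r\curvearrowright\Omega$ and a Borel cocycle $c\colon\FF_r\times\Omega\to G$ such that each set $c(w,\Omega)$ is relatively compact, and each compact subset of $G$ meets only finitely many of these sets.
\end{itemize}
If $G$ is moreover compactly generated, with word length $|\cdot|$, then for every $0<\varepsilon<1$ the cocycle in \emph{(ii)} can be chosen so that $(1-\varepsilon)k|w|\leq|c(w,\omega)|\leq k|w|$ for some $k>0$ and all $w$ and $\omega$.
\end{theoremletter}

The closest earlier work is \cite{Kun}, from which we take the plan of choosing long edges by the local lemma and then passing to permutations by means of matchings. Rather than excluding cycles, we exclude every chain of edges whose endpoints are too close, even if the chain makes small jumps between consecutive edges. This leaves room for two later modifications: one turns the edges into permutations, and the other creates the spectral gap. The constant $1-\varepsilon$ comes from conditioning a random walk to move just above the threshold speed below which slow motion is exponentially unlikely.

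The article is organized as follows. Section \ref{sec:lll} contains the version of the local lemma that we need, and in Section \ref{sec:straight} we use it to construct systems of long edges. Theorems \ref{thm:B}, \ref{thm:A} and \ref{thm:C} are then proved in Sections \ref{sec:graphs}, \ref{sec:bernoulli} and \ref{sec:lc}, respectively.

\subsection*{Notation and conventions}
We write `lcsc' for `locally compact, Hausdorff and second countable' and `pmp' for `probability measure preserving'. Measure spaces are standard Borel. A pmp action has \emph{spectral gap} if the space $L^2_0$ of square integrable functions with mean zero has no almost invariant vectors. The free generators of $\FF_r$ are $a_1,\dots,a_r$. The closed $t$-neighbourhood of a set $A$ in a metric space is $B_t(A)$.

\section{A local lemma for infinite systems}\label{sec:lll}

In our applications each random variable takes part in infinitely many constraints, and solutions have to be chosen in a Borel way. The resampling method of Moser and Tardos \cite{MT} is suited to this, as was shown in \cite{Kun,Ber}. We include a proof of the form we need. The counting argument is a variant of those in \cite{MT,KS}.

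\begin{defi}
Let $V$ be a countable set of \emph{variables}, each $v\in V$ coming with a finite probability space $\Omega_v$. For every non-empty finite $F\subset V$ let $A_F\subset\prod_{v\in F}\Omega_v$ be a possibly empty set of \emph{forbidden values}. A \emph{table} is a family $(\theta_{v,n})_{v\in V,\,n\geq0}$ with $\theta_{v,n}\in\Omega_v$, and we give the space of tables the product measure.

A \emph{run} on a table starts by giving each $v$ the value $\theta_{v,0}$. In each of the rounds $1,2,\dots$ it selects a maximal family of pairwise disjoint sets $F$ whose current values lie in $A_F$. Every variable in a selected set is then \emph{advanced} to its next entry in the table.
\end{defi}

\begin{lem}\label{lem:lll}
Assume that
\begin{equation}\label{eq:lll}
\sum_{F\ni v}2^{|F|}\,\PP(A_F)\leq1\qquad\text{for all }v\in V.
\end{equation}
Then almost every table has the following property: in every run each variable is advanced finitely many times, and the final values lie in none of the sets $A_F$.
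\end{lem}

\begin{proof}
We consider words $F_1\cdots F_m$ whose letters are non-empty finite subsets of $V$. Two words are \emph{equivalent} if one is obtained from the other by repeatedly swapping adjacent disjoint letters. The \emph{weight} of a word is $\prod_t\PP(A_{F_t})$. A non-empty word is a \emph{pyramid} if every letter except the last one, its \emph{top}, meets a later letter. A word is \emph{consistent} with a table if
\[
(\theta_{v,n(v,t)})_{v\in F_t}\in A_{F_t}\ \text{ for all }t,\qquad\text{where }n(v,t):=|\{s<t\mid v\in F_s\}|.
\]
These notions depend only on the equivalence class. Different letters read different entries of the table, so the probability that a word is consistent equals its weight.

\begin{claim*}
For every $v$, the classes of pyramids whose top contains $v$ have total weight at most $1$.
\end{claim*}

\begin{proof}[Proof of the claim]
Let $W$ be a word and $v$ a variable. Keep the last letter of $W$ containing $v$, if there is one. Then scan to the left, keeping each letter that meets a letter already kept. The kept letters form a word $P$ which is empty or a pyramid whose top contains $v$. Every other letter is disjoint from all kept letters to its right, so $W$ is equivalent to $PW'$, where no letter of $W'$ contains $v$.

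Now let $WF$ be a pyramid with $F=\{v_1,\dots,v_a\}$. Applying this procedure to $v_1,\dots,v_a$ in turn, we find that $WF$ is equivalent to $P_1\cdots P_aW'F$. Here $P_i$ is empty or a pyramid whose top contains $v_i$, and no letter of $W'$ meets $F$. As this word is a pyramid, $W'$ is empty. The class of $WF$ is therefore determined by $F$ and the classes of the $P_i$. If $\omega_m(v)$ denotes the total weight in question, restricted to words of length at most $m$, we obtain
\[
\omega_{m+1}(v)\leq\sum_{F\ni v}\PP(A_F)\prod_{v'\in F}(1+\omega_m(v')).
\]
Since $\omega_0=0$, induction and \eqref{eq:lll} give $\omega_m\leq1$ for all $m$.
\end{proof}

Call a table \emph{good} if every variable lies in the top of only finitely many consistent pyramids. By the claim, almost every table is good. Consider a run on a good table, and suppose that $v$ is advanced for the $N$-th time because $F$ is selected. Keep $F$ and go backwards through the earlier rounds, keeping each selected set that meets a set already kept. Only finitely many sets are kept. Listed in the order of their rounds, they form a consistent pyramid with top $F$ in which exactly $N$ letters contain $v$. Different $N$ give different pyramids, so $v$ is advanced finitely often.

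Finally, suppose that the final values lay in $A_F$. By maximality, every sufficiently late round would advance some variable in $F$, which is impossible.
\end{proof}

The next definition provides a setting in which the lemma can be applied to all classes of an equivalence relation at once.

\begin{defi}
A \emph{metric relation} is a countable Borel equivalence relation $\R$ on a standard Borel space $Y$, together with a Borel function $d$ on $\R$ which is a metric on each class. We require that, for every $t$, the balls of radius $t$ have uniformly bounded cardinality. The \emph{Bernoulli extension} of $\R$ lives on
\[
\tilde Y:=\{(y,\theta)\mid y\in Y,\ \theta\in[0,1]^{[y]_\R}\},
\]
and its classes are the sets $\{(y',\theta)\mid y'\in[y]_\R\}$. Each of them is a copy of an $\R$-class, and we use this to lift $d$ and other functions on $\R$.
\end{defi}

An $\R$-invariant probability measure on $Y$, combined with the product of Lebesgue measures on each fibre, gives an invariant probability measure on $\tilde Y$. If $\R$ is the orbit relation of a free action of a countable group $\Gamma$, its Bernoulli extension is the orbit relation of the diagonal action on $Y\times[0,1]^\Gamma$.

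\section{Straight kernels and long edges}\label{sec:straight}

In this section we isolate a property of Markov kernels which allows the local lemma to produce undistorted systems of edges. We then verify it for graphs and for groups.

\begin{defi}
Let $p$ be a Markov kernel on a countable metric space $\Lambda$ with finite balls. It has \emph{range} at most $k$ if $p(x,y)=0$ whenever $d(x,y)>k$. For $J\geq0$ put
\[
Q(x,y):=\sum_{x'\in B_J(x)}\ \sum_{y'\in B_J(y)}\big(p(x',y')+p(y',x')\big).
\]
Given $\ell,\delta>0$, we say that $p$ is \emph{$(J,\ell,\delta)$-straight} if, for all $j\geq1$, $0\leq m\leq j$ and $z\in\Lambda$,
\begin{equation}\label{eq:straight}
\sum_{\substack{z_0,\dots,z_j\in\Lambda\\ z_m=z,\ d(z_0,z_j)<\ell j}}\ \prod_{t=1}^jQ(z_{t-1},z_t)\leq\delta^j.
\end{equation}
\end{defi}

\begin{defi}
Given maps $f_1,\dots,f_r\colon\Lambda\to\Lambda$, an \emph{edge} is a pair $(x,i)$, and its \emph{endpoints} are $x$ and $f_i(x)$. A \emph{$J$-chain} of length $j$ is a sequence of $j$ pairwise distinct edges, together with an ordering $(x_t,y_t)$ of the endpoints of the $t$-th edge, such that $d(y_t,x_{t+1})\leq J$ for $1\leq t<j$.
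\end{defi}

\begin{prop}\label{prop:edges}
Let $\R$ be a metric relation on $Y$ and let $r\geq1$. Let $p$ be a Borel function on $\R$ which restricts on each class to a $(J,\ell,\frac1{20r})$-straight Markov kernel of range at most $k$. Then there is an invariant Borel set $Y_0\subset\tilde Y$, containing $(y,\theta)$ for every $y$ and almost every $\theta$, and there are Borel maps $f_1,\dots,f_r\colon Y_0\to Y_0$ preserving each class, such that:
\begin{itemize}
\item[(i)] $d(x,f_i(x))\leq k$ for all $x$ and $i$;
\item[(ii)] every $J$-chain of length $j$ satisfies $d(x_1,y_j)\geq\ell j$;
\item[(iii)] if $p$ is symmetric, each $f_i$ is at most $6$-to-one.
\end{itemize}
\end{prop}

\begin{proof}
We first work on one class $\Lambda$. The variables are the pairs $(x,i)\in\Lambda\times\{1,\dots,r\}$. The value of $(x,i)$ is a point $f_i(x)$ of the support of $p(x,\cdot)$, with law $p(x,\cdot)$, so (i) is automatic. We forbid the values on a finite set $F$ if the edges in $F$ can be arranged into a $J$-chain violating (ii). If $p$ is symmetric, we also forbid them if $F$ consists of seven variables with the same index $i$ and the same value.

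To check \eqref{eq:lll}, fix $v=(x,i)$ and put $q(y,y'):=p(y,y')+p(y',y)$. Consider the chains of length $j$ in which $v$ is the $m$-th edge, so that $x=x_m$ or $x=y_m$. Distinct edges are independent. Hence the probabilities of the chains with prescribed endpoints $(x_t,y_t)$, in either case, add up to at most $r^{j-1}\prod_tq(x_t,y_t)$.

If $x=x_m$, put $(z_0,\dots,z_j):=(x_1,\dots,x_j,y_j)$. If $x=y_m$, put $(z_0,\dots,z_j):=(x_1,y_1,\dots,y_j)$. In both cases, summing $\prod_tq(x_t,y_t)$ over the remaining endpoints gives at most $\prod_tQ(z_{t-1},z_t)$. By \eqref{eq:straight}, the chains violating (ii) thus contribute at most
\[
\sum_{j\geq1}2^j\cdot2j\cdot r^{j-1}(20r)^{-j}\leq2\sum_{j\geq1}j\,10^{-j}<\tfrac14
\]
to the sum in \eqref{eq:lll}. If $p$ is symmetric, the constraints of the second kind contribute at most
\[
2^7\sum_yp(x,y)\,\frac1{6!}\Big(\sum_{x'}p(x',y)\Big)^6=\frac{128}{720}<\tfrac14.
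\]
So Lemma \ref{lem:lll} applies.

It remains to make the choices Borel. Split each label $\theta(x)\in[0,1]$ into countably many independent uniform labels, and enumerate the supports of the measures $p(x,\cdot)$ in a Borel way. This turns $\theta$ into a table with the correct law. Let $Y_0$ be the invariant Borel set on which this table is good, in the sense of the proof of Lemma \ref{lem:lll}. By \cite[Lemma 7.3]{KM}, every Borel family of finite sets, each contained in a class of a countable Borel equivalence relation, has a Borel maximal pairwise disjoint subfamily. We can therefore perform every round of a run in a Borel way on all classes of $Y_0$, and the final values define the maps $f_i$.
\end{proof}

\subsection{Straight kernels on graphs}

For graphs, high powers of the lazy random walk are sufficient.

\begin{lem}\label{lem:graphkernel}
Let $\Lambda$ be an infinite connected graph with degrees at most $D$ and positive Cheeger constant. For all $J\geq0$ and $\ell,\delta>0$ there is a symmetric $(J,\ell,\delta)$-straight Markov kernel of finite range on $\Lambda$.
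\end{lem}

\begin{proof}
Let $\Delta$ be the combinatorial Laplacian. Then $M:=1-\Delta/(2D)$ is a symmetric Markov kernel of range $1$. By Cheeger's inequality \cite{Dod}, its norm $\rho$ on $\ell^2(\Lambda)$ is less than $1$. Take $p:=M^n$.

By the Schur test, the indicator function of $\{(x,y)\mid d(x,y)\leq t\}$ defines an operator of norm at most $(D+1)^t$. Hence $\|Q\|\leq2(D+1)^{2J}\rho^n$. The left hand side of \eqref{eq:straight} equals $\langle TQ^m1_z,Q^{j-m}1_z\rangle$, where $T$ is the indicator function of $\{d<\ell j\}$. It is therefore at most $\big(2(D+1)^{\ell+2J}\rho^n\big)^j$, and it suffices to take $n$ large.
\end{proof}

\subsection{Straight kernels on groups}

For groups we can arrange that $\ell$ is almost equal to the range. In the rest of this section, $H$ is a non-amenable, unimodular, compactly generated lcsc group with Haar measure $\lambda$.

\begin{defi}
An \emph{admissible length} on $H$ is a Borel function $|\cdot|\colon H\to[0,\infty[$ such that $d(g,h):=|g^{-1}h|$ is a metric, the bounded sets are exactly the relatively compact ones, and $\lambda(B_t(e))\leq C_0e^{C_0t}$ for some $C_0>0$ and all $t\geq0$. For a bounded set $K$ we write $|K|:=\sup_{g\in K}|g|$.
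\end{defi}

Fix an admissible length and an open, relatively compact, symmetric generating set $S\ni e$. Put $\varphi:=1_S/\lambda(S)$. Its convolution powers $\varphi_n$ are symmetric probability densities. Since $H$ is non-amenable, convolution by $\varphi$ has norm $\rho<1$ on $L^2(H)$, by Kesten's theorem in the form of \cite{BC}. Put
\[
\Phi_n(s):=\int_{|g|\leq sn}\varphi_n(g)\,\mathrm d\lambda(g).
\]

\begin{lem}\label{lem:threshold}
For every $0<\varepsilon<1$ there are $0<\alpha<\beta$ with $\alpha>(1-\varepsilon)\beta$, and there is $\eta>0$, such that
\[
\Phi_n(\alpha)\leq e^{-\eta n}\ \text{ for all }n,\qquad \Phi_n(\beta)\geq e^{-\eta n/2}\ \text{ for infinitely many }n.
\]
\end{lem}

\begin{proof}
The triangle inequality gives $\Phi_{m+n}(s)\geq\Phi_m(s)\Phi_n(s)$. Put $I(s):=\inf_n-\frac1n\log\Phi_n(s)$, which is a non-increasing function with values in $[0,\infty]$. Clearly $I(s)=0$ for $s\geq|S|$. On the other hand, the Cauchy--Schwarz inequality gives
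\[
\Phi_n(s)^m\leq\Phi_{nm}(s)\leq\|\varphi\|_2\,\rho^{nm-1}\big(C_0e^{C_0snm}\big)^{1/2}.
\]
Taking $m$-th roots and letting $m\to\infty$, we get $\Phi_n(s)\leq(\rho e^{C_0s/2})^n$. Thus $I(s)>0$ for small $s>0$.

It follows that $s_0:=\sup\{s\mid I(s)>0\}$ is positive and finite. Choose $0<\alpha<s_0<\beta$ with $\alpha>(1-\varepsilon)\beta$, and put $\eta:=\min\{I(\alpha),1\}$. The first inequality holds by definition of $I$. Since $I(\beta)=0$, the second holds for some $n$, and hence for all its multiples.
\end{proof}

Fix a compact symmetric identity neighbourhood $U\subset H$ and a compact set $W\ni e$. We call $(\Lambda,\pi)$ a \emph{net} if $\Lambda\subset H$, the sets $xU$ with $x\in\Lambda$ are pairwise disjoint, and $\pi\colon H\to\Lambda$ is a Borel map with $g\in\pi(g)W$ for all $g$. A ball of radius $t$ contains at most $\lambda(B_t(e)U)/\lambda(U)$ points of a net.

\begin{prop}\label{prop:groupkernel}
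Let $\alpha,\beta$ be as in Lemma \ref{lem:threshold}, let $J\geq0$ and let $\delta>0$. Let $\nu_n$ be the probability measure obtained by restricting $\varphi_n\lambda$ to $B_{\beta n}(e)$ and normalizing. There are arbitrarily large $n$ such that, for every net $(\Lambda,\pi)$, the Markov kernel
\[
p(x,y):=\nu_n(\{g\in H\mid\pi(xg)=y\}),\qquad x,y\in\Lambda,
\]
is $(J,\alpha n,\delta)$-straight and has range at most $\beta n+|W|$.
\end{prop}

\begin{proof}
The bound on the range is immediate. All constants below are independent of $n$ and of the net.

We begin with a Harnack inequality. Let $K\subset H$ be compact. For $m\geq2$ the function $\varphi_m$ is continuous and positive on $S^m$, and the open sets $S^m$ increase to $H$. So for every sufficiently large $m$, all functions $\varphi(a\,\cdot)$ and $\varphi(\cdot\,b)$ with $a,b\in K$ are dominated by one multiple of $\varphi_m$. Writing $\varphi_n=\varphi*\varphi_{n-2}*\varphi$, we obtain an integer $c$ and a constant $C_1$ such that
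\begin{equation}\label{eq:harnack}
\varphi_n(agb)\leq C_1\varphi_{n+c}(g)\qquad\text{for }n\geq3,\ g\in H,\ a,b\in K.
\end{equation}
We take $K$ to contain $W^{-1}B_J(e)U$ and $UB_J(e)W$, and we take $c$ so large that $\alpha c\geq2|U|$.

Let $n\geq3$ satisfy $\Phi_n(\beta)\geq e^{-\eta n/2}$. For $x',y'\in\Lambda$ we have
\[
p(x',y')\leq\nu_n(x'^{-1}y'W)\leq e^{\eta n/2}\int_W\varphi_n(x'^{-1}y'w)\,\mathrm d\lambda(w).
\]
Combining this with the symmetry of $\varphi_n$, with \eqref{eq:harnack} and with the bound on the number of points in a $J$-ball, we get
\[
Q(x,y)\leq C_2e^{\eta n/2}\varphi_{n+c}\big((xa)^{-1}yb\big)\qquad\text{for all }x,y\in\Lambda\text{ and }a,b\in U.
\]
In \eqref{eq:straight}, apply this with $g_t:=z_ta_t$, where $a_m=e$, and average over $a_t\in U$ for $t\neq m$. The sets $z_tU$ are disjoint as $z_t$ runs through $\Lambda$. The left hand side of \eqref{eq:straight}, with $\ell=\alpha n$, is therefore at most
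\[
\Big(\frac{C_2e^{\eta n/2}}{\lambda(U)}\Big)^j\int_{d(g_0,g_j)\leq\alpha nj+2|U|}\ \prod_{t=1}^j\varphi_{n+c}(g_{t-1}^{-1}g_t)\prod_{t\neq m}\mathrm d\lambda(g_t),\qquad g_m=z.
\]
By unimodularity we may use the increments $g_{t-1}^{-1}g_t$ as variables of integration. Since $\alpha nj+2|U|\leq\alpha j(n+c)$, the integral is at most $\Phi_{j(n+c)}(\alpha)\leq e^{-\eta nj}$. The whole expression is thus at most $(C_2e^{-\eta n/2}/\lambda(U))^j$, which is at most $\delta^j$ once $n$ is large.
\end{proof}

\section{Undistorted translation-like actions}\label{sec:graphs}

We now turn edges into permutations and prove Theorem \ref{thm:B}. Let $f_1,\dots,f_r$ be self-maps of a metric space $\Lambda$ and let $\Lambda_0\subset\Lambda$. We orient the edges by defining \emph{tail} and \emph{head} maps
\begin{equation}\label{eq:tailhead}
(t_i(x),h_i(x)):=\begin{cases}(x,f_i(x))&\text{if }x\in\Lambda_0,\\(f_i(x),x)&\text{if }x\notin\Lambda_0.\end{cases}
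\end{equation}
In the applications, $\Lambda_0$ is a maximal independent set in a graph without isolated vertices. Then both $\Lambda_0$ and its complement are \emph{$1$-dense}, meaning that they meet every ball of radius $1$. Hence all $t_i$ and $h_i$ have $1$-dense image. If the $f_i$ are at most $6$-to-one, then $t_i$ and $h_i$ are at most $7$-to-one.

\begin{lem}\label{lem:action}
Suppose that the $f_i$ satisfy conclusions \emph{(i)} and \emph{(ii)} of Proposition \ref{prop:edges} with $J=2R$ and $\ell>2R$. Let $\hat t_i$ and $\hat h_i$ be bijections of $\Lambda$ at uniform distance at most $R$ from $t_i$ and $h_i$. Then the action of $\FF_r$ in which $a_i$ acts as $\hat h_i\circ\hat t_i^{-1}$ satisfies
\[
(\ell-2R)|w|\leq d(z,w.z)\leq(k+2R)|w|\qquad\text{for all }z\in\Lambda\text{ and }w\in\FF_r.
\]
\end{lem}

\begin{proof}
Each generator moves points by at most $k+2R$, which gives the upper bound. We prove the lower bound by induction on $j=|w|$. Write $w=s_j\cdots s_1$ in reduced form and put $z_0:=z$ and $z_t:=s_t.z_{t-1}$.

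If $s_t=a_i$, let $e_t$ be the edge $(\hat t_i^{-1}(z_{t-1}),i)$, traversed from tail to head. If $s_t=a_i^{-1}$, let $e_t$ be the edge $(\hat t_i^{-1}(z_t),i)$, traversed from head to tail. In both cases the ordered endpoints $(x_t,y_t)$ satisfy $d(x_t,z_{t-1})\leq R$ and $d(y_t,z_t)\leq R$.

By the induction hypothesis, the points $z_0,\dots,z_{j-1}$ are distinct. Suppose that $e_t=e_{t'}$ with $t<t'$. If $s_{t'}=s_t$, then $z_{t'-1}=z_{t-1}$, which is impossible. If $s_{t'}=s_t^{-1}$, then $z_{t'-1}=z_t$ and so $t'=t+1$, which contradicts reducedness. The edges $e_t$ thus form a $2R$-chain, and $d(z_0,z_j)\geq\ell j-2R\geq(\ell-2R)j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $D$ bound the degrees, and choose $\kappa>0$ with $|B_1(A)|\geq(1+\kappa)|A|$ for all finite $A\subset\Lambda$. Fix an integer $R$ with $(1+\kappa)^{R-1}\geq7(D+1)$.

We first observe, following Whyte \cite{Why}, that a map $t\colon\Lambda\to\Lambda$ which is at most $7$-to-one and has $1$-dense image lies within distance $R$ of a bijection. Take two copies of $\Lambda$, and join $x$ on the left to $y$ on the right if $d(t(x),y)\leq R$. A finite set $A$ on the left has $|B_R(t(A))|\geq|A|$ neighbours. A finite set $A$ on the right has at least
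\[
|t(\Lambda)\cap B_R(A)|\geq|B_{R-1}(A)|/(D+1)\geq|A|
\]
neighbours. Hall's theorem for locally finite bipartite graphs now gives a perfect matching, and hence the bijection.

By Lemma \ref{lem:graphkernel} there is a symmetric $(2R,2R+1,\frac1{20r})$-straight kernel of finite range. Apply Proposition \ref{prop:edges} to the relation with the single class $\Lambda$, and fix one class in $Y_0$. This gives maps $f_i\colon\Lambda\to\Lambda$, which we orient by \eqref{eq:tailhead} using a maximal independent set. The observation above provides the bijections $\hat t_i$ and $\hat h_i$, and Lemma \ref{lem:action} completes the proof.
\end{proof}

\section{Free group actions in Bernoulli shifts}\label{sec:bernoulli}

This section is devoted to Theorem \ref{thm:A}. Let $S\ni e$ be the finite symmetric generating set defining the word length on $\Gamma$; here $|S|$ denotes its cardinality. By a \emph{Bernoulli space} we mean a copy $(X,\mu)$ of the shift $[0,1]^\Gamma$. Finite products of Bernoulli spaces are again Bernoulli spaces. Invariant null sets are discarded without further mention, so all these actions are free.

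The space $L^2_0(X)$ has an orthonormal basis which $\Gamma$ permutes with finite stabilizers, and so it embeds in a multiple of $\ell^2(\Gamma)$. By Kesten's theorem, the averaging operator $M:=|S|^{-1}\sum_{s\in S}s$ therefore has norm $\rho<1$ on $L^2_0(X)$.

\subsection{Measurable matchings}

Hall's theorem is replaced by the following result of Lyons and Nazarov \cite{LN}, which builds on \cite{EL}; see also \cite{GMP}. We recall the argument. The set of neighbours of $A$ is denoted by $N(A)$.

\begin{lem}\label{lem:LN}
Consider a Borel bipartite graph of bounded degree between two copies of $X$, whose edges join points in the same $\Gamma$-orbit. Suppose that $\mu(N(A))\geq\min\{2\mu(A),\frac23\}$ for every Borel subset $A$ of either side. Then there is a Borel matching covering almost every vertex.
\end{lem}

\begin{proof}
Every Borel matching preserves $\mu$. We construct Borel matchings $\mathcal M_n$ such that $\mathcal M_n$ has no augmenting path with fewer than $n$ matching edges, starting with $\mathcal M_0=\emptyset$.

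Given $\mathcal M_n$, colour the paths of length at most $2n+1$ in a Borel way with finitely many colours, so that intersecting paths get different colours \cite{KST}. Cycle through the colours infinitely often, each time flipping all augmenting paths of the current colour. Matched vertices stay matched, and each flip matches a new vertex, so the process stabilizes locally. Its limit is $\mathcal M_{n+1}$. Let $u_n$ be the measure of the set of vertices on either side left unmatched by $\mathcal M_n$. Each flipped path has at most $n+1$ left vertices, one of which is newly matched. So the left vertices whose partner changes in this step have measure at most $(n+1)u_n$.

To bound $u_n$, let $A_i$ be the set of left vertices reached from an unmatched left vertex by an alternating path with at most $i$ matching edges. For $i<n$ all vertices in $N(A_i)$ are matched, and their partners lie in $A_{i+1}$. Hence $\mu(A_{i+1})\geq\min\{2\mu(A_i),\frac23\}$. The same holds for the analogous sets $A_i'$ on the right.

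Put $m:=\lfloor(n-1)/2\rfloor$ for $n\geq1$. If $2^mu_n\geq\frac23$, then $N(A_m)$ and $A_m'$ both have measure at least $\frac23$, and so they meet. This produces an augmenting path with at most $2m<n$ matching edges, which does not exist. Thus $u_n\leq2^{-m}$ and $\sum_n(n+1)u_n<\infty$. By the Borel--Cantelli lemma, almost every left vertex eventually has a fixed partner. The limiting matching preserves $\mu$, so it also covers almost every right vertex.
\end{proof}

\begin{lem}\label{lem:round}
There is an integer $R$, depending only on $\Gamma$ and $S$, with the following property. Let $t$ be a Borel self-map of a Bernoulli space which preserves each orbit, is at most $7$-to-one and has $1$-dense image in each orbit. Then there is a measure preserving Borel bijection $\hat t$, preserving each orbit, with $d(\hat t(x),t(x))\leq R$ almost everywhere.
\end{lem}

\begin{proof}
Choose $R$ so that $\zeta:=\rho^{2(R-1)}\leq1/(84|S|)$. For a Borel set $A$, the function $M^{R-1}1_A$ is supported on $B_{R-1}(A)$. It has integral $\mu(A)$ and squared norm at most $\mu(A)^2+\zeta\mu(A)$. By the Cauchy--Schwarz inequality,
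\begin{equation}\label{eq:expansion}
\mu(B_{R-1}(A))\geq\frac{\mu(A)}{\mu(A)+\zeta}.
\end{equation}
Join $x$ on the left to $y$ on the right if $d(t(x),y)\leq R$. We check the hypothesis of Lemma \ref{lem:LN} for a set $A$ of measure $m$.

If $A$ is on the left, then $\mu(t(A))\geq m/7$. So \eqref{eq:expansion} gives $\mu(N(A))\geq m/(m+7\zeta)$, which is at least $\min\{2m,\frac23\}$ because $7\zeta\leq\frac16$.

If $A$ is on the right, then $N(A)=t^{-1}(B_R(A))$. When $m\leq1/(4|S|)$, density of the image gives
\[
\mu(N(A))\geq\mu\big(t(X)\cap B_R(A)\big)\geq\frac{\mu(B_{R-1}(A))}{|S|}\geq\frac m{|S|(m+\zeta)}\geq2m.
\]
When $m\geq1/(4|S|)$, the complement of $N(A)$ has measure at most $7\mu(X\setminus B_R(A))\leq7\zeta/m\leq\frac13$.
\end{proof}

\subsection{A relative spectral gap}

Let $\Gamma\curvearrowright Y$ be a free pmp action and let $T$ be a Borel graph of bounded degree on $Y$ whose edges lie within orbits. It lifts, orbit by orbit, to the diagonal action on any product $Y\times X$. We write
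\[
\E_T(f):=\tfrac12\int\sum_{x'\sim x}|f(x')-f(x)|^2\,\mathrm dx
\]
for the Dirichlet form of the lifted graph.

\begin{lem}\label{lem:relgap}
Suppose that the combinatorial Laplacian of every component of $T$ is at least $\kappa>0$ on $\ell^2$. If $X$ is a Bernoulli space, then
\[
\kappa\,\|f-\mathbb E(f\mid Y)\|_2^2\leq\E_T(f)\qquad\text{for all }f\in L^2(Y\times X).
\]
\end{lem}

\begin{proof}
The decomposition $L^2(Y\times X)=L^2(Y)\oplus L^2(Y;L^2_0(X))$ is orthogonal for $\E_T$. Since $L^2_0(X)$ embeds equivariantly in a multiple of $\ell^2(\Gamma)$, it suffices to prove $\kappa\|f\|_2^2\leq\E_T(f)$ for $f\in L^2(Y\times\Gamma)$. The diagonal action on $Y\times\Gamma$ has the fundamental domain $Y\times\{e\}$. Both sides are therefore integrals, over $y\in Y$, of the corresponding sums along the orbit of $(y,e)$. On that orbit the lifted graph is a copy of the restriction of $T$ to $\Gamma.y$, and the hypothesis applies.
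\end{proof}

By Cheeger's inequality, the hypothesis holds with an absolute constant $\kappa$ if every component is obtained from a tree with degrees in $\{3,4\}$ by subdividing some of its edges once.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We first construct an action satisfying (i), and then perturb it to obtain (ii).

\smallskip\noindent\emph{The unperturbed action.}
Let $R$ be given by Lemma \ref{lem:round}, put $R':=R+1$, and take $\alpha,\beta$ from Lemma \ref{lem:threshold} for $H=\Gamma$. Apply Proposition \ref{prop:groupkernel} with $U=W=\{e\}$, the net $\Lambda=\Gamma$, $J=2R'$ and $\delta=\frac1{20r}$. Choose $n$ so large that $k:=\beta n+2R'$ satisfies
\begin{equation}\label{eq:n}
\alpha n-2R'\geq\max\{(1-\varepsilon)k,\ 2\}.
\end{equation}
On a Bernoulli space define the symmetric kernel $p(x,\gamma.x):=\nu_n(\{\gamma\})$. The isometry $\gamma\mapsto\gamma^{-1}.x$ identifies its restriction to an orbit with the kernel of Proposition \ref{prop:groupkernel}. Proposition \ref{prop:edges} thus gives maps $f_1,\dots,f_r$ on the Bernoulli extension, which is again a Bernoulli space $X_1$.

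Orient the edges by \eqref{eq:tailhead}, using a Borel maximal independent set of the graph $\{d=1\}$; such a set exists by \cite{KST}. Lemma \ref{lem:round} provides bijections $\hat t_i$ and $\hat h_i$, and we put $b_i:=\hat h_i\circ\hat t_i^{-1}$. By Lemma \ref{lem:action} and \eqref{eq:n}, the $b_i$ generate a free action of $\FF_r$, and each moves every point by at least $2$.

\smallskip\noindent\emph{The perturbation.}
Let $X_2,X_3$ be two further Bernoulli spaces and put $X:=X_1\times X_2\times X_3$. We lift all maps constructed so far to $X_1\times X_2$ and to $X$, orbit by orbit. Evaluating the second and third coordinates at $e$ gives each point a \emph{second} and a \emph{third label}. Given the first coordinate, these labels are independent and uniform along an orbit.

Let $Z$ be the set of points $x$ whose second label is smaller than those of $b_2x$ and $b_2^{-1}x$. We regard $Z$ as a subset of both $X_1\times X_2$ and $X$. Use the third label of $x$ to choose a uniformly distributed $\tau(x)\in S$. Define
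\[
\sigma(x):=\begin{cases}\tau(x).x&\text{if }x\text{ and }\tau(x).x\text{ lie in }Z\text{ and }\tau(\tau(x).x)=\tau(x)^{-1},\\x&\text{otherwise.}\end{cases}
\]
This is a measure preserving involution which moves points by at most $1$. Let $a_1$ act as $b_1\sigma=\hat h_1\circ(\sigma\hat t_1)^{-1}$, and let $a_i$ act as $b_i$ for $i\geq2$. Since $\sigma\hat t_1$ is within distance $R'$ of $t_1$, Lemma \ref{lem:action} and \eqref{eq:n} prove (i) for this action.

\smallskip\noindent\emph{The spectral gap.}
For $F\in L^2(X)$ put $\E(F):=\sum_i\|F\circ a_i-F\|_2^2$. Let $F_1$ and $F_2$ be the conditional expectations of $F$ onto $X_1$ and $X_1\times X_2$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $F$. We have to show that $\|F-\int F\|_2^2\lesssim\E(F)$.

Let $T$ be the forest on $X_1\times X_2$ with the edges $\{x,b_2x\}$ for all $x$ and the edges $\{x,b_1x\}$ for $x\notin Z$. Its degrees lie between $2$ and $4$. A vertex of degree $2$ lies in $Z$, so its two neighbours lie outside $Z$ and have degree at least $3$. Thus Lemma \ref{lem:relgap} applies to $T$. Since $a_1=b_1$ outside $Z$, we have $\E_T(F)\leq\E(F)$, and hence
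\begin{equation}\label{eq:gap1}
\|F-F_2\|_2^2\lesssim\E(F).
\end{equation}
In particular $\E(F_2)\lesssim\E(F)$.

For $s\in S\setminus\{e\}$ put $Z_s:=Z\cap s^{-1}.Z$. Conditionally on the first two coordinates, $\sigma(x)=x$ with probability at least $|S|^{-1}$. If $x\in Z_s$, then $\sigma(x)=s.x$ with conditional probability at least $|S|^{-2}$. As $F_2$ does not depend on the third coordinate, the bound on $\|F_2\circ a_1-F_2\|_2$ yields
\[
\|F_2\circ b_1-F_2\|_2^2\lesssim\E(F),\qquad\|1_{Z_s}(F_2\circ b_1\circ s-F_2)\|_2^2\lesssim\E(F).
\]
By the triangle inequality,
\begin{equation}\label{eq:gap2}
\|1_{Z_s}(F_2\circ s-F_2)\|_2^2\lesssim\E(F).
\end{equation}
We have now bounded both $\|F_2\circ b_1-F_2\|_2$ and $\|F_2\circ b_2-F_2\|_2$. Applying Lemma \ref{lem:relgap} to the $4$-regular forest on $X_1$ generated by $b_1$ and $b_2$, we get
\begin{equation}\label{eq:gap3}
\|F_2-F_1\|_2^2\lesssim\E(F).
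\end{equation}
So \eqref{eq:gap2} also holds with $F_1$ in place of $F_2$.

The points $b_2^{\pm1}x$ and $b_2^{\pm1}(s.x)$ differ from $x$ and $s.x$, because $b_2$ moves points by at least $2$. If $x$ and $s.x$ carry the two smallest second labels among these at most six points, then $x\in Z_s$. Conditionally on the first coordinate, $Z_s$ therefore has probability at least $\frac1{15}$. It follows that $\|F_1\circ s-F_1\|_2^2\lesssim\E(F)$ for all $s\in S$. Since $\rho<1$, this gives $\|F_1-\int F\|_2^2\lesssim\E(F)$. Together with \eqref{eq:gap1} and \eqref{eq:gap3}, this proves (ii).
\end{proof}

\begin{rem}
The restriction of a Bernoulli shift to a subgroup is again a Bernoulli shift. For an arbitrary countable non-amenable group, Theorem \ref{thm:A} can thus be applied to a finitely generated non-amenable subgroup. Moreover, Bowen \cite{Bow} proved that all non-trivial Bernoulli shifts of a non-amenable group factor onto each other. Lifting the action along such a factor map shows that (i) holds in every non-trivial Bernoulli shift. We make no claim about (ii) for the lifted action.
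\end{rem}

\section{Locally compact groups}\label{sec:lc}

In this last section we prove Theorem \ref{thm:C}. We use the following facts about cross sections, which go back to Forrest \cite{For} and can be found in \cite[Theorem 4.2 and Proposition 4.3]{KPV}. Every lcsc group admits an essentially free pmp action \cite[Proposition 1.2]{AEG}, and after discarding an invariant null set we may assume that it is free.

\begin{thm}\label{thm:cross}
Let $H\curvearrowright X$ be a free pmp action of a unimodular lcsc group. After discarding an invariant null set, there are a Borel set $Y\subset X$, an identity neighbourhood $U\subset H$ and a compact set $K\subset H$ such that the action map $U\times Y\to X$ is injective and $K.Y=X$. The restriction $\R$ of the orbit relation to $Y$ is a countable Borel equivalence relation with an invariant probability measure.
\end{thm}

Since Theorem \ref{thm:C} does not prescribe the space on which $\FF_r$ acts, matchings can be replaced by a finite extension.

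\begin{lem}\label{lem:darts}
Let $T$ be a Borel graph without loops whose edges lie in a pmp countable Borel equivalence relation on $Y$. Suppose that its degrees are bounded and at least $2r$. Then there are a pmp action $\FF_r\curvearrowright\Omega$ and a finite-to-one Borel map $\Omega\to Y$ with the following property: for every reduced word $s_j\cdots s_1$ and every $\omega\in\Omega$, the images of $\omega,\ s_1.\omega,\ \dots,\ s_j\cdots s_1.\omega$ form a non-backtracking path in $T$.
\end{lem}

\begin{proof}
Enumerate the edges at $x$ in a Borel way as $e(x,m)$, with $m\in\ZZ/\deg(x)\ZZ$. Let $\Omega$ be the set of all pairs $(x,m)$. We equip it with the finite measure obtained by integrating counting measure over $Y$, normalized to have mass one.

Fix a bijection $\iota\colon\{a_1^{\pm1},\dots,a_r^{\pm1}\}\to\{1,\dots,2r\}$. For a letter $s$ put $s.(x,m):=(x',m')$, where $x'$ is the other endpoint of the edge $e(x,m+\iota(s))$ and $m'$ is determined by
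\[
e(x',m'+\iota(s^{-1}))=e(x,m+\iota(s)).
\]
The maps defined by $s$ and $s^{-1}$ are mutually inverse, so we obtain an action of $\FF_r$. It preserves the measure because $x'$ is equivalent to $x$. If $s'\neq s^{-1}$, then $\iota(s')$ and $\iota(s^{-1})$ are distinct modulo $\deg(x')\geq2r$. So $s'$ leaves $x'$ along an edge different from the one by which $s$ arrived.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (i). The kernel of the modular function of $G$ is closed and unimodular. It is non-amenable, since the quotient is abelian. It is also the directed union of its compactly generated open subgroups, so one of these, say $H$, is non-amenable. The group $H$ is unimodular and closed in $G$.

If $G$ is compactly generated, we equip $H$ with the restriction of the word length of $G$. Otherwise we use a word length of $H$. In both cases the length is admissible. For the growth condition in the first case, note that the ball of radius $t$ in $G$ is covered by exponentially many left translates of a relatively compact open set $O$. Each of these meets $H$ inside a left translate of $O^{-1}O\cap H$.

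Take $X,Y,U,K,\R$ as in Theorem \ref{thm:cross}, with $U$ compact and symmetric and $e\in K$. For $(y',y)\in\R$ let $\gamma(y',y)\in H$ be the unique element taking $y$ to $y'$. This is a Borel cocycle, and we put $d(y',y):=|\gamma(y',y)|$. By the Lusin--Novikov theorem there is a Borel map $\Pi\colon X\to Y$ with $x\in K.\Pi(x)$ for all $x$. For $y\in Y$ put
\[
\Lambda_y:=\{h\in H\mid h^{-1}.y\in Y\},
\]
and define $\pi_y\colon H\to\Lambda_y$ by $\pi_y(g)^{-1}.y=\Pi(g^{-1}.y)$. Then $(\Lambda_y,\pi_y)$ is a net for $U$ and $W:=K^{-1}$, and $h\mapsto h^{-1}.y$ is an isometry from $\Lambda_y$ onto the class of $y$. In particular $\R$ is a metric relation. Under this isometry, the kernel of Proposition \ref{prop:groupkernel} becomes the Borel kernel
\[
p(y',y''):=\nu_n(\{g\in H\mid\Pi(g^{-1}.y')=y''\}).
\]
Choose $n$ such that $p$ is $(0,\alpha n,\frac1{40r})$-straight and $k:=\beta n+|W|$ satisfies $\alpha n\geq(1-\varepsilon)k$. Proposition \ref{prop:edges}, with $2r$ in place of $r$, gives maps $f_1,\dots,f_{2r}$ on a conull invariant subset of $\tilde Y$.

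Let $T$ be the graph formed by their edges. Chains of length $1$ and $2$ show that it has no loops and no multiple edges. Its degrees are therefore at least $2r$, and they are bounded because edges have length at most $k$. A cycle would be a closed $0$-chain, so $T$ is a forest. Consequently every non-backtracking path of length $j$ is a $0$-chain, and the distance between its endpoints lies between $\alpha nj$ and $kj$.

Apply Lemma \ref{lem:darts} to $T$, and let $\omega\mapsto y(\omega)$ be the resulting map $\Omega\to\tilde Y\to Y$. Then $c(w,\omega):=\gamma(y(w.\omega),y(\omega))$ is a Borel cocycle with
\[
(1-\varepsilon)k|w|\leq|c(w,\omega)|\leq k|w|.
\]
Since $H$ is closed in $G$, this proves (ii) as well as the last assertion of the theorem.

Conversely, assume (ii), and equip $G$ with a left Haar measure. The formula $w.(\omega,g):=(w.\omega,c(w,\omega)g)$ defines a measure preserving action of $\FF_r$ on $\Omega\times G$. If $C\subset G$ is compact, only finitely many $w$ move $\Omega\times C$ to a set meeting it. The representation on $L^2(\Omega\times G)$ therefore has a dense set of vectors with finitely supported matrix coefficients, and so it is weakly contained in the regular representation of $\FF_r$. If $G$ were amenable, there would be unit vectors $\xi_m\in L^2(G)$ that are asymptotically invariant, uniformly on compact sets. Since the sets $c(a_i,\Omega)$ are relatively compact, the vectors $1\otimes\xi_m$ would be almost invariant under $\FF_r$. This contradicts the non-amenability of $\FF_r$.
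\end{proof}

\begin{thebibliography}{GMP22}

\bibitem[AEG94]{AEG} S.~Adams, G.~A. Elliott and T.~Giordano, \emph{Amenable actions of groups}, Trans. Amer. Math. Soc. \textbf{344} (1994).

\bibitem[BFK22]{BFK} I.~Benjamini, M.~Fraczyk and G.~Kun, \emph{Expander spanning subgraphs with large girth}, Israel J. Math. \textbf{251} (2022).

\bibitem[BS97]{BS} I.~Benjamini and O.~Schramm, \emph{Every graph with a positive Cheeger constant contains a tree with a positive Cheeger constant}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem[BV22]{BV} T.~Berendschot and S.~Vaes, \emph{Measure equivalence embeddings of free groups and free group factors}, arXiv:2212.11704.

\bibitem[BC74]{BC} C.~Berg and J.~P.~R. Christensen, \emph{On the relation between amenability of locally compact groups and the norms of convolution operators}, Math. Ann. \textbf{208} (1974).

\bibitem[Ber19]{Ber} A.~Bernshteyn, \emph{Measurable versions of the Lov\'asz Local Lemma}, Adv. Math. \textbf{353} (2019).

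\bibitem[Bow19]{Bow} L.~Bowen, \emph{Finitary random interlacements and the Gaboriau--Lyons problem}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem[Dod84]{Dod} J.~Dodziuk, \emph{Difference equations, isoperimetric inequality and transience of certain random walks}, Trans. Amer. Math. Soc. \textbf{284} (1984).

\bibitem[EL10]{EL} G.~Elek and G.~Lippner, \emph{Borel oracles. An analytical approach to constant-time algorithms}, Proc. Amer. Math. Soc. \textbf{138} (2010).

\bibitem[For74]{For} P.~Forrest, \emph{On the virtual groups defined by ergodic actions of $\mathbb R^n$ and $\mathbb Z^n$}, Adv. Math. \textbf{14} (1974).

\bibitem[GL09]{GL} D.~Gaboriau and R.~Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. \textbf{177} (2009).

\bibitem[GM17]{GM} M.~Gheysens and N.~Monod, \emph{Fixed points for bounded orbits in Hilbert spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017).

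\bibitem[GMP22]{GMP} \L.~Grabowski, A.~M\'ath\'e and O.~Pikhurko, \emph{Measurable equidecompositions for group actions with an expansion property}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[KM04]{KM} A.~S. Kechris and B.~D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem[KST99]{KST} A.~S. Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999).

\bibitem[KS11]{KS} K.~Kolipaka and M.~Szegedy, \emph{Moser and Tardos meet Lov\'asz}, Proceedings of the 43rd ACM Symposium on Theory of Computing, 2011.

\bibitem[Kun13]{Kun} G.~Kun, \emph{Expanders have a spanning Lipschitz subgraph with large girth}, preprint, 2013.

\bibitem[KPV15]{KPV} D.~Kyed, H.~D. Petersen and S.~Vaes, \emph{$L^2$-Betti numbers of locally compact groups and their cross section equivalence relations}, Trans. Amer. Math. Soc. \textbf{367} (2015).

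\bibitem[LN11]{LN} R.~Lyons and F.~Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. \textbf{32} (2011).

\bibitem[MT10]{MT} R.~A. Moser and G.~Tardos, \emph{A constructive proof of the general Lov\'asz local lemma}, J. ACM \textbf{57} (2010).

\bibitem[Ols80]{Ol} A.~Yu. Olshanskii, \emph{On the question of the existence of an invariant mean on a group}, Uspekhi Mat. Nauk \textbf{35} (1980).

\bibitem[Sew14]{Sew} B.~Seward, \emph{Burnside's Problem, spanning trees and tilings}, Geom. Topol. \textbf{18} (2014).

\bibitem[Why99]{Why} K.~Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. \textbf{99} (1999).

\end{thebibliography}

\end{document}
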